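# A Short Proof that Verifying Priority Channel Systems is $\mathbf F_{\varepsilon_0}$-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase, Schmitz and Schnoebelen showed that reachability and termination for Priority Channel Systems are $\mathbf F_{\varepsilon_0}$-complete. We give a short, self-contained proof. The upper bound comes from one induction on regular expressions. For the lower bound, we read every channel content as a forest in preorder, so that superseding removes leaves. Two rewrite rules, run forwards and then backwards, then establish the hardness of both problems.

## 1. Introduction

*Priority channel systems* (PCSs) are finite-state machines with unbounded fifo channels, in which a message may erase the message in front of it unless that message has a higher priority. They were introduced by Haase, Schmitz and Schnoebelen [HSS14], whose main theorem is that their basic verification problems are decidable and complete for the fast-growing class $\mathbf F_{\varepsilon_0}$.

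The upper bound in [HSS14] reflects the superseding ordering into nested Higman orderings and computes their maximal order types. It then applies a length function theorem from [SS11], in an extension to nested stars that is asserted in a footnote. The lower bound uses a language of well-formed ordinal codes, an embedding order on ordinal terms, and four separately verified gadgets for Hardy steps and their inverses. Termination needs an additional time budget. The only other route we know to the hardness of reachability goes through nested counter systems [DT16]. Their lower bound was recently repaired with inductively built gadgets for comparing ordinals [BS26].

Our upper bound needs neither Higman's Lemma nor any earlier length function theorem. We describe the words that may still extend a bad sequence by a regular expression, and show that the ordinal rank of its syntax tree decreases. This adapts Murthy and Russell's proof of Higman's Lemma [MR90]. A crude count of children in the tree then bounds the length of the sequence.

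Our lower bound keeps the scheme of [CS08, Sch10, HSS14]: compute forwards, then compute backwards to certify that nothing was lost. As in the work of Karandikar and Schmitz on the subword ordering [KS13], the steps are rational relations that terminate in both directions. Three choices make the argument short.

- Forests are written in preorder, where [HSS14] uses postorder. Every word is a code, and robustness is checked directly on words.
- A two-letter end marker lets a PCS run any transducer. No gadget needs its own analysis of losses.
- The counter of the computation is the tape of the simulated Turing machine, and the computation clocks the machine. There is no separate simulation stage and no second budget.

### 1.1. Structure of the Paper

Section 2 recalls the model and states the theorem. Section 3 proves that superseding is a well-quasi-ordering, and Section 4 derives the upper bound. Section 5 proves the lower bound. It uses only Section 3.1 and the definitions of Sections 2 and 4.1.

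## 2. Priority Channel Systems

Let $\Sigma_d=\{0,\dots,d\}$, with $\Sigma_{-1}=\emptyset$.

**Definition 2.1.** A *PCS* consists of an alphabet $\Sigma_d$, channels $\mathtt c_1,\dots,\mathtt c_m$, a finite set $Q$ of states, and finitely many rules $(q,\iota,q')$. The *instruction* $\iota$ is a write $\mathtt c_i!a$ or a read $\mathtt c_i?a$, with $a\in\Sigma_d$.

### 2.1. Semantics

A *configuration* is a tuple $(q,x_1,\dots,x_m)\in Q\times(\Sigma_d^*)^m$. A *reliable step* follows a rule: $\mathtt c_i!a$ appends $a$ to $x_i$, and $\mathtt c_i?a$ removes a leading $a$ from $x_i$. A *superseding step* erases one letter, anywhere in a channel, by the rewriting rule
$$ab\to b\qquad(a\le b).$$
For words or configurations, we write $x\le y$ if $x$ results from $y$ by zero or more erasures. On words, this partial order is compatible with concatenation and preserves the last letter.

### 2.2. Verification Problems

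Given a PCS, an initial configuration $C_0$ and a set $G$ of configurations, *Reachability* asks whether some run from $C_0$ visits $G$. *Inevitability* asks whether every maximal run from $C_0$ does. *Termination* asks whether all runs from $C_0$ are finite.

For Reachability, $G$ may be any set given by a finite *basis*, that is, a set $B\subseteq G$ such that every element of $G$ lies above an element of $B$. It may also be given by a finite automaton.

For Inevitability, $G$ is given by an automaton or by a membership oracle, under either of two readings:

- **(a)** Steps are as above, and $C\le D\le C'$ with $C,C'\notin G$ implies $D\notin G$. This includes all downward-closed and all upward-closed sets $G$.
- **(b)** The set $G$ is arbitrary, and one superseding step may lead from $C$ to any $D<C$.

Termination is Inevitability for the set of deadlocks, which is regular and downward-closed.

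**Theorem 2.2** ([HSS14]). *Reachability, Inevitability and Termination for PCSs are $\mathbf F_{\varepsilon_0}$-complete.*

**Remark 2.3.** The problems are phrased in [HSS14] for arbitrary recursive $G$, but some conventions like the above are necessary. For Reachability, a decision procedure for $G$ does not even tell us whether $G$ is empty.

For Inevitability, single erasures and unrestricted regular $G$ give an undecidable problem. Take a system with initially empty channels, and let its state record the parity of the number of rules applied. Add a write rule from every state to a new sink state. Let $G$ contain the configurations that are in the sink or whose number of messages has the wrong parity. Outside $G$ there is no deadlock, and every erasure leads into $G$. Thus $G$ is inevitable exactly when the original system has no infinite reliable run. This is undecidable, since reliable channel systems simulate Turing machines [BZ83].

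## 3. The Superseding Ordering

### 3.1. Embeddings and Markers

We start with the description of $\le$ as an embedding, due to [HSS14].

**Lemma 3.1.** *We have $a_1\cdots a_k\le y$ if, and only if, $y\in\Sigma_{a_1}^*a_1\cdots\Sigma_{a_k}^*a_k$.*

*Proof.* Every word of this language rewrites to $a_1\cdots a_k$. Conversely, the language contains $a_1\cdots a_k$. It is closed under undoing an erasure, because a letter inserted before a letter of the $i$th block is at most $a_i$. ∎

In particular,
$$xa\le ya\quad\text{iff}\quad y=pz\ \text{ with } x\le p \text{ and } z\in\Sigma_a^*. \tag{1}$$

We will use a letter $\bot=-1$ of lowest priority. (Shifting all priorities by one brings us back to Definition 2.1.) Since $\bot$ cannot erase a letter of $\Sigma_d$, it shields the word on its left for as long as it survives.

As a first application, number the states $d+1,\dots,d+|Q|$ and write $C=(q,x_1,\dots,x_m)$ as the word
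$$\widehat C=x_1\bot q\;x_2\bot q\cdots x_m\bot q.$$
If $\widehat C\le\widehat D$, the two words end in the same $q$. Both have $m$ occurrences of $\bot$ and of $q$, so none of these was erased. Hence $\widehat C\le\widehat D$ if, and only if, $C\le D$. We put $|C|=|\widehat C|$, and an automaton for $G$ is one accepting $\{\widehat C\mid C\in G\}$.

### 3.2. Superseding is a Well-Quasi-Ordering

A sequence $w_0,w_1,\dots$ is *bad* if $w_i\not\le w_j$ whenever $i<j$. We describe its possible continuations with three sorts of expressions.

- A *sum* $E$ is a finite list of products. Its language $[\![E]\!]$ is the union of their languages.
- A *product* is a finite list of atoms. Its language is the concatenation of their languages.
- An *atom* is $\langle E\rangle_a$, where $E$ is a sum in which no subscript exceeds $a$. Its language is $a\,([\![E]\!]\,a)^*$.

Lists may be empty. An expression is a tree: the children of a product are its atoms, and the children of $E$ or of $\langle E\rangle_a$ are the products of $E$. Its *width* is the largest number of children of a node. Its *rank* is the ordinal
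$$\rho(X)=\bigoplus_{Y\text{ a child of }X}\omega^{\rho(Y)}<\varepsilon_0,$$
where $\oplus$ is the natural sum. Thus $\rho(\langle E\rangle_a)=\rho(E)$. A child has a smaller rank than its parent. Replacing a child by finitely many children of smaller rank lowers the rank of the parent.

**Lemma 3.2** (Residuals). *Let $E$ be a sum and $w\in[\![E]\!]$. There is a sum $E/w$, with no new subscripts, such that*

1. *$[\![E/w]\!]$ contains every $y\in[\![E]\!]$ with $w\not\le y$;*
2. *$\rho(E/w)<\rho(E)$;*
3. *if $K\ge2$ bounds $|w|$ and the width of $E$, then $E/w$ has width at most $K^{K+2}$.*

*Proof.* We use induction on the height of $E$. First consider an atom $A=\langle E'\rangle_a$ in a product of $E$, and a word $z=a\,u_1a\cdots u_na$ with all $u_i\in[\![E']\!]$. Let $A/z$ be the list of all products
$$\langle E'/u_1\rangle_a\,P_1\,\langle E'/u_2\rangle_a\cdots P_{k-1}\,\langle E'/u_k\rangle_a, \tag{2}$$
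where $1\le k\le n$ and $P_1,\dots,P_{k-1}$ are products of $E'$. Every atom in (2) has a smaller rank than $A$, by the induction hypothesis or because it is a descendant of $A$.

Let $y=a\,v_1a\cdots v_la$ with all $v_j\in[\![E']\!]$, and suppose that $z\not\le y$. Match $u_1,u_2,\dots$ greedily from left to right, each $u_i$ with the next $v_j$ such that $u_i\le v_j$. If all the $u_i$ were matched we would have $z\le y$, since an unmatched $v_j$ can be removed by rewriting $av_ja$ to $a$. So the matching fails at some $u_k$. The words skipped while looking for $u_i$ lie in $[\![E'/u_i]\!]$, and each matched word lies in a product of $E'$. Hence $y$ belongs to a product of $A/z$.

Now choose a product $P=A_1\cdots A_r$ of $E$ and a factorization $w=z_1\cdots z_r$ with $z_j\in[\![A_j]\!]$. Obtain $E/w$ from $E$ by replacing $P$ with all the products
$$A_1\cdots A_{j-1}\,P'\,A_{j+1}\cdots A_r\qquad(1\le j\le r,\ P'\in A_j/z_j).$$
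If $y_j\in[\![A_j]\!]$ for all $j$ and $w\not\le y_1\cdots y_r$, then $z_j\not\le y_j$ for some $j$. This proves item 1. Each new product has a smaller rank than $P$, which proves item 2.

For item 3, each $A_j/z_j$ has at most $K^K$ products, of at most $K^2$ atoms each. So $E/w$ has at most $K+K^{K+1}$ products, of at most $K+K^2$ atoms each. Its atoms either occur in $E$ or are covered by the induction hypothesis. ∎

Let $U_{-1}$ be the sum whose only product is the empty one. Let $U_a$ consist of the products of $U_{a-1}$ and all the $P\,\langle U_{a-1}\rangle_a\,P'$ with $P,P'$ in $U_{a-1}$. Cutting a word at its occurrences of $a$ shows that $[\![U_a]\!]=\Sigma_a^*$. By induction, $U_d$ has height $2d+3$ and width less than $2^{2^{d+1}}$.

**Theorem 3.3.** *Every bad sequence $w_0,w_1,\dots$ over $\Sigma_d^*$ is finite.*

*Proof.* Define
$$E_0=U_d,\qquad E_{i+1}=E_i/w_i. \tag{3}$$
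By induction, $[\![E_i]\!]$ contains $w_j$ for all $j\ge i$, so these sums are defined. Their ranks decrease strictly. ∎

## 4. The Fast-Growing Upper Bound

### 4.1. Subrecursive Functions

An *ordinal term* is a formal sum $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$, where the $\alpha_i$ are ordinal terms. It is $0$ if $k=0$, a *successor* if $\alpha_k=0$, and a *limit* otherwise. Terms in Cantor normal form (CNF) are identified with the ordinals below $\varepsilon_0$. Limit terms have fundamental sequences
$$(\gamma+\omega^{\beta+1})_n=\gamma+\omega^\beta\cdot n,\qquad(\gamma+\omega^{\lambda})_n=\gamma+\omega^{\lambda_n},$$
and $\lambda_n$ always denotes a smaller ordinal than $\lambda$. The *Hardy functions* are
$$H^0(n)=n,\qquad H^{\alpha+1}(n)=H^\alpha(n+1),\qquad H^\lambda(n)=H^{\lambda_n}(n).$$
The *fast-growing functions* $F_\alpha=H^{\omega^\alpha}$ satisfy
$$F_\alpha(n)\ge n,\qquad F_{\alpha+1}(n)=F_\alpha^n(n),\qquad F_\lambda(n)=F_{\lambda_n}(n).$$
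Here $F_2(n)=n2^n$, and $F_3$ is increasing and eventually dominates every elementary function. With $\Omega_0=1$ and $\Omega_{n+1}=\omega^{\Omega_n}$, put
$$F_{\varepsilon_0}(n)=F_{\Omega_n}(n)=H^{\Omega_{n+1}}(n).$$

Call a function *ordinal-recursive* if it is computable in time bounded by a fixed iterate of some $F_\alpha$ with $\alpha<\varepsilon_0$. The class $\mathbf F_{\varepsilon_0}$ consists of the problems decidable in deterministic time $F_{\varepsilon_0}(p(n))$ for an ordinal-recursive $p$. Hardness refers to ordinal-recursive reductions [Sch16].

Let $N(\beta)$ be the largest coefficient occurring at any depth in the CNF of $\beta$, with $N(0)=0$. We need one standard fact, cf. [BCW94].

**Lemma 4.1.** *If $\beta<\alpha$ are in CNF and $N(\beta)<n$, then $F_{\beta+1}(n)\le F_\alpha(n)$.*

*Proof.* We first show, by induction on a limit $\lambda=\gamma+\omega^\delta$, that $\beta<\lambda$ and $N(\beta)<n$ imply $\beta<\lambda_n$. This is clear if $\beta\le\gamma$. Otherwise $\beta=\gamma+\omega^{\delta'}\cdot c+\beta'$ with $\delta'<\delta$, $0<c<n$ and $\beta'<\omega^{\delta'}$, so $\beta<\gamma+\omega^{\delta'}\cdot n$. This suffices if $\delta$ is a successor. If $\delta$ is a limit, use $\delta'<\delta_n$ from the induction hypothesis.

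The lemma follows by induction on $\alpha$. If $\alpha$ is a limit, pass to $\alpha_n>\beta$. If $\alpha=\gamma+1$ with $\beta<\gamma$, use $F_\gamma(n)\le F_\gamma^n(n)$. ∎

### 4.2. Controlled Bad Sequences

**Proposition 4.2** (Length Bound). *Let $w_0,\dots,w_{L-1}$ be a bad sequence over $\Sigma_d^*$ with $|w_i|\le(i+1)n$, and let $K=n+2^{2^{d+1}}+3$. Then $F_3(K+L)\le F_{\varepsilon_0}(K)$.*

*Proof.* Take $E_0,\dots,E_L$ from (3). Put $\beta_i=\rho(E_i)+3$ and $\beta_{-1}=\Omega_K$. A tree of height $h$ has rank below $\Omega_h$, so $\beta_{-1}>\beta_0>\dots>\beta_L\ge3$.

Let $K_0=K$ and $K_{i+1}=F_{\beta_i}(K_i)$. Lemma 4.1 with $\beta=2$ gives
$$K_{i+1}\ge F_3(K_i)\ge F_2(F_2(K_i))\ge 2K_i^{K_i+2}.$$
In particular $K_i\ge2^iK$, so $|w_i|\le K_i$. By induction and Lemma 3.2, $E_i$ has width less than $K_i-3$. Each coefficient of a rank counts children of one node, so $N(\beta_i)<K_i$. Lemma 4.1 now gives, for $0\le i\le L$,
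$$F_{\beta_{i-1}}(K_i)\ge F_{\beta_i+1}(K_i)\ge F_{\beta_i}(F_{\beta_i}(K_i))=F_{\beta_i}(K_{i+1}).$$
Chaining these inequalities yields $F_{\varepsilon_0}(K)\ge K_{L+1}\ge F_3(K_L)\ge F_3(K+L)$. ∎

### 4.3. The Algorithms

We use the usual backward and forward searches for well-structured systems [AČJT00, FS01].

**Theorem 4.3.** *Reachability and Inevitability for PCSs are in $\mathbf F_{\varepsilon_0}$.*

*Proof.* **Finding a basis.** Suppose that $G$ is given by an automaton with $k$ states over $e$ letters, and fix an accepting run on a minimal accepted word. A factor with no letter above $a$ contains at most $k$ occurrences of $a$. Otherwise two of them lead to the same state, and shrinking the factor $aza$ that they delimit to $a$ gives a smaller accepted word. By induction on the greatest letter, minimal words are shorter than $(k+1)^e$. So we can compute a basis $B$ in elementary time.

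**Reachability.** Write $C\Rightarrow D$ if a reliable step leads from $C$ to a configuration $\ge D$. We claim that
$$C\Rightarrow D\quad\text{implies}\quad D'\Rightarrow D\ \text{ for some } D'\le C \text{ with } |D'|\le|D|+d+1. \tag{4}$$
Give $D'$ the state of $C$, and let it agree with $D$ on the channels that the step does not use. There are two cases for the remaining channel.

- If the step reads $a$, the channel holds $ay$ in $C$ and some $x\le y$ in $D$. Take $ax$.
- If the step writes $a$, the channel holds $y$ in $C$ and some $xa\le ya$ in $D$. Write $y=pz$ as in (1), and take $xz'$ with $z'\le z$ minimal. The word $z'$ is strictly decreasing, so $|z'|\le d+1$.

The algorithm enumerates the bad sequences $D_0,\dots,D_r$ with $D_0\in B$, $D_{i+1}\Rightarrow D_i$ and $|D_{i+1}|\le|D_i|+d+1$. It accepts if one of them has $D_r\le C_0$, in which case $G$ is clearly reachable.

Conversely, take a run from $C_0$ to $G$ with the least number $r$ of reliable steps. Applying (4) backwards along it gives $D_0,\dots,D_r$ with $D_0\in B$ and $D_r\le C_0$. This sequence is bad: if $D_i\le D_j$ with $i<j$, superseding from $D_j$ to $D_i$ would save $j-i$ reliable steps.

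**Inevitability.** Enumerate the runs $C_0,C_1,\dots$ that avoid $G$, extending a run only while it is bad. Answer "no" exactly when some enumerated run ends in a deadlock or has $C_i\le C_j$ with $i<j$. In the latter case, under either reading (a) or (b), we can return from $C_j$ to $C_i$ outside $G$ and loop forever. Conversely, by Theorem 3.3, every maximal run avoiding $G$ has a prefix that triggers this answer.

**Running time.** Apply Proposition 4.2 to the words $\widehat C$ over their enlarged alphabet. Take $n$ to bound the input size, $d+1$, $|C_0|$, and the sizes in $B$. Then $K$ can be taken to be an elementary function of the input size. If $L$ is the greatest length of a bad sequence met, either search takes time elementary in $K+L$. This is $O(F_3(K+L))$, hence $O(F_{\varepsilon_0}(K))$. ∎

**Remark 4.4.** The length bound extends to messages $(a,j)$ that carry a content $j\in\{0,\dots,g-1\}$ besides their priority $a$. Write $(a,j)$ as the two letters $(g+a)\,j$. Priorities and contents then alternate, so by Lemma 3.1 bad sequences remain bad.

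## 5. Hydra Battles in PCSs

### 5.1. Words as Ordinals

View a word as a forest in preorder: the parent of a position is the nearest position to its left with a greater letter. An erasure then removes a leaf. The ordinal term of this forest is
$$\eta(\epsilon)=0,\qquad\eta(ybz)=\eta(y)+\omega^{\eta(z)}, \tag{5}$$
where the displayed $b$ is the last occurrence of the greatest letter.

The *split* of a nonempty word $x$ is the factorization $x=uva$ in which $a$ is the last letter and $v$ starts at the last letter greater than $a$. If no letter exceeds $a$, then $v=\epsilon$. We put
$$x[n]=uv^n.$$
For example, $x=2100$ has $\eta(x)=\omega^{\omega^2}$, and $x[3]=2\,10\,10\,10$ has $\eta(x[3])=\omega^{\omega\cdot3}$.

This is the hydra move of Kirby and Paris [KP82] at the rightmost head. With the order of the letters reversed, it is known as the primitive sequence system, the one-row case of Bashicu's matrices (see [Hun23]). It is also a close relative of Beklemishev's worm [Bek06, Car05].

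**Lemma 5.1.** *Let $x=uva$ be a split. If $v=\epsilon$, then $\eta(x)=\eta(u)+1$. Otherwise $\eta(x)$ is a limit and $\eta(x[n])=\eta(x)_n$.*

*Proof.* The first claim is (5). For the second, write $x=ybz$ as in (5), with $z=z'a$. If $z'\in\Sigma_a^*$, then $u=y$ and $v=bz'$, so
$$\eta(x)=\eta(y)+\omega^{\eta(z')+1},\qquad\eta(x[n])=\eta(y)+\omega^{\eta(z')}\cdot n.$$
Otherwise $v$ lies inside $z$, so $x[n]=yb\,(z[n])$, and we conclude by induction on the length. ∎

The *battle* repeatedly replaces $(x,n)$ by $(x[n+1],n+1)$ until the word is empty. It ends because the ordinal decreases. Its length $T$ satisfies
$$T(\epsilon,n)=0,\qquad T(x,n)=1+T(x[n+1],n+1)\quad(x\ne\epsilon). \tag{6}$$

### 5.2. Robustness

Write $x\sqsubseteq y$ if $x\le p$ for some prefix $p$ of $y$.

**Proposition 5.2** (Robustness). *If $x\sqsubseteq y$ and $k\le n$, then $T(x,k)\le T(y,n)$.*

*Proof.* We use induction on $T(y,n)$ and may assume $x\neq\epsilon$. Let $y=uva$ be the split of $y$. Every proper prefix of $y$ is a prefix of $y[n+1]$. So if $x$ lies below a proper prefix, the induction hypothesis gives $T(x,k)\le T(y[n+1],n+1)<T(y,n)$.

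Otherwise $x\le y$, and by (6) it suffices to show $x[k+1]\sqsubseteq y[n+1]$. If $v=\epsilon$, both moves just delete the final $a$, and (1) applies. If $v=bz$, this $b$ cannot be erased, as all later letters are smaller. Hence $x=u'bz'a$ with $u'b\le ub$ and $z'a\le za$. By (1), we have $z'\sqsubseteq z$ and $z'b\le zb$. Therefore
$$x[k+1]=u'b\,(z'b)^k\,z'\ \sqsubseteq\ ub\,(zb)^k\,z,$$
and the last word is a prefix of $y[n+1]$. ∎

**Corollary 5.3.** *Let $h_n$ be the word consisting of the letters $n+1,n,\dots,0$ followed by $n$ copies of the letter $n+1$. Then $T(h_n,k)\ge F_{\varepsilon_0}(n)$ for all $k$.*

*Proof.* We have $H^{\eta(x)}(k)\le k+T(x,k)$ for all $x$ and $k$, by induction on the ordinal $\eta(x)$. The zero and successor cases are immediate from (6) and Lemma 5.1. In the limit case, Proposition 5.2 gives
$$H^{\eta(x)}(k)=H^{\eta(x[k])}(k)\le k+T(x[k],k)\le k+T(x[k+1],k+1)\le k+T(x,k).$$
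Since $\eta(h_n)=\Omega_{n+1}+n$, we get $F_{\varepsilon_0}(n)=H^{\eta(h_n)}(0)\le T(h_n,0)\le T(h_n,k)$. ∎

### 5.3. Running Transducers in PCSs

A *transducer* is a finite automaton over the instructions $\mathtt c_i?a$ and $\mathtt c_i!a$, with $a\in\Sigma_d$, in which every cycle contains both a read and a write. It relates $(x_1,\dots,x_m)$ to $(y_1,\dots,y_m)$ if, along some accepting path, the reads on each $\mathtt c_i$ spell $x_i$ and the writes spell $y_i$. Exchanging $?$ and $!$ gives a transducer for the inverse relation.

Let $\top=d+1$. A PCS *stores* a tuple by keeping $x_i\bot\top$ in each channel $\mathtt c_i$. A *pass* follows an accepting path of a transducer, and then executes $?\bot\ ?\top\ !\bot\ !\top$ on each channel. Without erasures, a pass applies the relation to the stored tuple.

**Lemma 5.4.** *Consider a run that starts from a stored tuple and performs successive passes, with arbitrary erasures. No pass lasts forever. Each completed pass reads a tuple that is componentwise $\le$ the tuple written by the previous pass (for the first pass, the initial tuple).*

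*Proof.* A channel never contains two occurrences of $\top$, so $\top$ is never erased. It separates the old contents from the letters written during the current pass. The transducer can thus read only finitely many letters, and each of its cycles reads.

Suppose that $y\bot\top$ was written to a channel and that the next pass is completed. That pass reads this $\bot$, so it was not erased. Letters of $y$ were therefore erased only by letters of $y$, and the word read before $\bot$ is $\le y$. ∎

### 5.4. The Reduction

**Theorem 5.5.** *Reachability and Termination for PCSs are $\mathbf F_{\varepsilon_0}$-hard, already with three channels.*

*Proof.* Let $M$ be a deterministic Turing machine, with one tape infinite to the right, that decides a problem in time $F_{\varepsilon_0}\circ p$ for an ordinal-recursive $p$. Given an input $w$, put $n=p(|w|)$.

Write configurations of $M$ as words, with the state in front of the scanned cell. The initial one is $t_0=q_0w\square$, where $\square$ is the blank. A move $t\vdash t'$ rewrites a factor of length at most three and preserves the length. We will append a blank after each move, so the head never runs out of tape. Choose $d>n$ large enough to identify the symbols and states of $M$ with distinct letters below $d$, and write $\#$ for the letter $d$.

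**Two rules.** We work with triples $\sigma=(u,v,s\#t)$, where $u,v\in\Sigma_d^*$ and $s,t\in\Sigma_{d-1}^*$. Such a triple has the *tape* $st$, and it represents the position $(uv^{|s|+1},|st|)$ of a battle. Put
$$\ell(\sigma)=|st|,\qquad\tau(\sigma)=T\bigl(uv^{|s|+1},|st|\bigr).$$
Let $R$ be the union of the two relations
$$\begin{aligned}
\textit{cut:}\quad&(y,\ z,\ \#t)\ \to\ (u,\ v,\ t'\#\square)&&\text{if } yz \text{ has the split } uva \text{ and } t\vdash t',\\
\textit{copy:}\quad&(u,\ v,\ sc\#t)\ \to\ (uv,\ v,\ s\#ct)&&\text{for a letter } c.
\end{aligned}$$

Both have transducers of polynomial size. For *cut*, guess $a$, read $\mathtt c_1$ and then $\mathtt c_2$ as a single word, and check the split while writing $u$ to $\mathtt c_1$ and $v$ to $\mathtt c_2$. For *copy*, transfer $\mathtt c_1$ to itself, then transfer $\mathtt c_2$ to both $\mathtt c_1$ and $\mathtt c_2$. In both cases $\mathtt c_3$ is transferred to itself with local changes. Every cycle transfers a letter, so it reads and writes.

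We use three facts.

1. A *cut* makes one move of $M$ and one move of the battle. It raises $\ell$ by one and, by (6), lowers $\tau$ by one.
2. A *copy* preserves the tape and the position, hence $\ell$ and $\tau$. It shortens $s$ and lengthens $t$.
3. Passing to a componentwise smaller triple increases none of $|s|$, $|t|$, $\ell$ and $\tau$. If $\ell$ is unchanged, so is the tape.

For fact 3, note that $\#$ cannot be erased. The smaller triple is thus some $(u',v',s'\#t')$, with $s'$ and $t'$ subwords of $s$ and $t$. Then $u'(v')^{|s'|+1}\sqsubseteq uv^{|s|+1}$, and Proposition 5.2 applies.

**The system.** The PCS $S$ initially stores $\sigma_0=(h_n,\epsilon,\#t_0)$. It performs, in this order:

- any number of passes of $R$;
- one pass that leaves the triple unchanged and checks that its tape contains the accepting state;
- any number of passes of $R^{-1}$;
- one pass that reads exactly $\sigma_0$, after which $S$ enters a final state $q_f$.

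Given $w$, and $n$ in unary, $S$ can be built in logarithmic space.

**Reachability.** Suppose that $M$ accepts $w$. By Corollary 5.3, it does so within $\tau(\sigma_0)$ moves. As long as $\tau>0$, the represented word is nonempty, so $S$ can simulate a move by one *cut* followed by as many *copy* steps as possible. Thus $S$ reaches an accepting tape without erasures, retraces its steps to $\sigma_0$ with $R^{-1}$, and enters $q_f$.

Conversely, take a run that reaches $q_f$. By Lemma 5.4 and facts 1–3, the quantity $\ell+\tau$ is preserved from the triple read by a pass to the triple it writes. Neither summand increases from there to the triple read by the next pass. The first and last triples are both $\sigma_0$, so $\ell$ never drops between passes, and no tape symbol is lost. The passes of $R$ therefore carried out a genuine computation of $M$, and it accepts $w$.

**Termination.** All runs of $S$ are finite. Indeed, each pass is finite by Lemma 5.4. By facts 1–3, the pair $(\tau,|s|)$ decreases lexicographically along the passes of $R$, and the pair $(\ell,|t|)$ decreases along the passes of $R^{-1}$. After adding a writing loop at $q_f$, the system has an infinite run exactly when $M$ accepts $w$. Since $\mathbf F_{\varepsilon_0}$ is closed under complement, Termination is hard as well. ∎

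Termination is a special case of Inevitability, so Theorems 4.3 and 5.5 prove Theorem 2.2.

## 6. Concluding Remarks

Both bounds come from trees in which one node is replaced by many smaller ones. In the upper bound the tree is a regular expression, and in the lower bound it is the channel content itself.

We have used the slack of $\mathbf F_{\varepsilon_0}$ freely. The first kind of tree gains two levels per priority and the second only one, so the argument does not determine the complexity for a fixed number of priorities. Tight bounds of that kind are known for nested reset counter systems [BS26], and it would be interesting to have them for PCSs.
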